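\documentclass[10pt,journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\hie}{\textit{hiePM}}

\begin{document}

\title{A Short Proof of the Search Time Bound for Hierarchical Posterior Matching in mmWave Initial Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A millimeter wave (mmWave) base station must locate a user before it can serve that user with a narrow beam. Chiu, Ronquillo and Javidi proposed hierarchical Posterior Matching (\hie) for this task and bounded its expected search time in terms of the target resolution and error probability. Their proof combines a stopping theorem for the Extrinsic Jensen-Shannon divergence with a concentration argument showing that wide beams soon become rare.

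This paper gives a short, self-contained proof that needs neither ingredient. We add the logarithm of the posterior error probability to a weighted sum of the entropies at the levels of the codebook. Suitably scaled, this one function falls by at least one per measurement in expectation, and the bound follows by summing over time.

The resulting inequality holds for every resolution and error probability. It implies the original theorem with the same constants, and it replaces the asymptotic remainder by an explicit one that does not depend on the error probability.
\end{abstract}

\section{Introduction}

Links in the mmWave bands rely on the gain of a large antenna array, and this gain is available only once the array points at the user. When the channel has one dominant path, the base station (BS) has to learn a single parameter, the angle of arrival (AoA). The hierarchical codebook of \cite{Alkhateeb} lets it probe any dyadic interval of angles. A wide beam has little gain, so its measurements are less reliable than those of a narrow beam. Initial alignment is therefore a search with measurement-dependent noise \cite{Kaspi}.

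Chiu, Ronquillo and Javidi \cite{CRJ} adapted posterior matching \cite{SF} to this codebook. The main theorem on their algorithm, \hie, states that resolution $1/\delta$ and error probability $\epsilon$ are reached in expected time at most
\begin{equation}\label{eq:orig}
\frac{\log(1/\delta)}{R_h}+\frac{\log(1/\epsilon)}{E_h}
+o\Big(\log\frac{1}{\delta\epsilon}\Big).
\end{equation}
Both $R_h$ and $E_h$ are set by the noise of narrow beams, although the search starts with wide ones.

The proof in \cite{CRJ} first bounds the Extrinsic Jensen-Shannon (EJS) divergence from below in two regimes. It then invokes a stopping theorem of Naghshvar, Javidi and Wigger \cite[Theorem~1]{NJW}, which rests on a level-crossing lemma for submartingales with two drifts. This yields only the rate of the widest beam. To reach $R_h$, the authors bound a second EJS divergence for a coarsened posterior, apply Azuma's inequality, and split the expectation according to whether a wide beam is used late in the search. The only other treatment we know of, by Chiu and Javidi \cite{CJ}, also uses the EJS divergence and coarsened log-likelihoods. For related feedback codes over a fixed channel, Yang et al.\ \cite{Yang} and Yavas \cite{YavasPM} obtain sharper remainders than \cite{NJW}. They do so by analyzing a communication phase, a confirmation phase, and the returns from the second to the first.

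\subsection{Our work and contributions}

We prove \eqref{eq:orig} for the same algorithm and model by a single drift inequality.
\begin{itemize}
\item We give a concave function of the posterior whose expected decrease is at least one at every step of \hie\ (Lemma~\ref{lem:drift}). The proof needs only Bayes' rule, Jensen's inequality and textbook properties of mutual information. The search is never divided into phases.
\item Summing this inequality gives a non-asymptotic bound in which the $l$th bit of the AoA is charged at the rate of a level-$l$ beam (Theorem~\ref{thm}).
\item Splitting the sum over levels in two gives \cite[Theorem~1]{CRJ} with remainder $\log\log(1/\delta)+O(1)$, uniformly in $\epsilon$ (Corollary~\ref{cor}).
\end{itemize}

Several ingredients are borrowed. The use of coarsened posteriors and the property \eqref{eq:balance} of the selection rule come from \cite{CRJ}. Tracking the drift of an uncertainty measure goes back to Burnashev \cite{Burnashev} and is the method of \cite{NJW}. The one-step bound on the posterior error probability appears in the converse of Berlin et al.\ \cite{Berlin}. Level-weighted entropies on trees are familiar in online algorithms, see for instance \cite{CL}. A recent converse of Yavas \cite{YavasConv} uses a potential whose drift is the EJS divergence minus the mutual information, a close relative of \eqref{eq:errordrop} below. What we add is the particular combination \eqref{eq:V}, for which one inequality covers every step.

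\subsection{Notations}

Logarithms may be read in base $e$ throughout or in base $2$ throughout. We write $D(\cdot\|\cdot)$ for the Kullback-Leibler divergence, $H_b$ for the binary entropy, and $a\wedge b$ for $\min\{a,b\}$. For $0<p<1/2$, let
\begin{align*}
I(q;p)&=H_b\big(q(1-p)+(1-q)p\big)-H_b(p),\\
C_1(p)&=D\big(\Bern(1-p)\|\Bern(p)\big)=(1-2p)\log\tfrac{1-p}{p}.
\end{align*}
Thus $I(q;p)$ is the mutual information across a binary symmetric channel with crossover probability $p$ and input $\Bern(q)$. It is positive for $0<q<1$ and, by data processing, nonincreasing in $p$. As a function of $q$ it is concave, symmetric about $1/2$ and zero at $q=1$. Hence
\begin{equation}\label{eq:chord}
\frac{I(q;p)}{I(1/3;p)}\ \ge\
\begin{cases}
1, & 1/3\le q\le 2/3,\\
3(1-q), & 2/3\le q\le 1.
\end{cases}
\end{equation}

\section{System Model}

We work in the setting of \cite[Theorem~1]{CRJ}. Let $1/\delta=2^S$ for an integer $S\ge1$. The AoA $\phi$ is uniform on a grid $\{\theta_1,\dots,\theta_{2^S}\}$. At level $l\in\{1,\dots,S\}$, the grid is partitioned into the cells
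\[
D_l^k=\{\theta_i:(k-1)2^{S-l}<i\le k2^{S-l}\},\quad 1\le k\le 2^l.
\]
A cell of level $l<S$ is the union of two children of level $l+1$, and a cell of level $S$ is a single angle. The codebook holds one unit-norm beamforming vector $\mathbf w(D_l^k)$ per cell.

In slot $t$ the BS picks a cell $A_t$, of level $l_t$ say, and receives
\[
y_t=\alpha\sqrt P\,\mathbf w(A_t)^H\mathbf a(\phi)+n_t .
\]
Here $\mathbf a(\phi)$ is the array response, $P>0$ is the power, and $\alpha\ne0$ is the known, static fading coefficient. The noise $n_t\sim\mathcal{CN}(0,\sigma^2)$ is independent of $\phi$ and of the past.

\begin{assumption}\label{asm}
The beams are ideal. That is, $|\mathbf w(D_l^k)^H\mathbf a(\phi)|$ equals $G_l$ for $\phi\in D_l^k$ and $0$ otherwise, where $0<G_1\le G_2\le\cdots$ is a fixed sequence.
\end{assumption}

The BS keeps only the bit $z_t=\mathbf 1(|y_t|>v_t)$. The threshold $v_t$ minimizes the larger of the miss and false alarm probabilities. As verified in Appendix~\ref{app:threshold}, this gives
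\begin{equation}\label{eq:bsc}
z_t=\mathbf 1(\phi\in A_t)\oplus u_t,
\end{equation}
where $u_t\sim\Bern(p[l_t])$ conditionally on $\phi$ and the past, and
\begin{equation}\label{eq:mono}
1/2>p[1]\ge p[2]\ge\cdots\ge p[S]>0 .
\end{equation}
The analysis uses the physical model only through \eqref{eq:bsc} and \eqref{eq:mono}.

\section{Hierarchical Posterior Matching}

This section recalls the algorithm of \cite{CRJ}. Let $\bpi(t)$ be the posterior, with entries $\pi_i(t)=\mathbb P(\phi=\theta_i\mid z_{1:t})$. The \emph{mass} of a cell $A$ is $\pi_A=\sum_{\theta_i\in A}\pi_i$.

\subsection{Beam Selection}

Given $\bpi(t)$, \hie\ finds a deepest cell of mass at least $1/2$. One exists because level $1$ has two cells. If this cell has level $S$, it is taken as $A_{t+1}$. Otherwise $A_{t+1}$ is either this cell or its heavier child, whichever has mass closer to $1/2$. Ties are broken by any fixed rule.

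The mass $\rho$ of the selected cell always satisfies
\begin{equation}\label{eq:balance}
\tfrac13\le\rho\le\tfrac23,\qquad\text{or}\qquad
\rho>\tfrac23\ \text{ and }\ l_{t+1}=S .
\end{equation}
This is clear if the deepest cell has level $S$. If it does not, then either its mass lies in $[1/2,2/3]$, or its mass exceeds $2/3$ and that of its heavier child lies in $(1/3,1/2)$. In both cases one of the two candidates is within $1/6$ of $1/2$.

\subsection{Posterior Update and Stopping}

With $p=p[l_{t+1}]$, put $B^0=\Bern(p)$, $B^1=\Bern(1-p)$ and $Q_q=qB^1+(1-q)B^0$. Given the past, $z_{t+1}$ has law $Q_\rho$, and Bayes' rule reads
\begin{equation}\label{eq:bayes}
\pi_i(t+1)=\pi_i(t)\,\frac{B^{x_i}(z_{t+1})}{Q_\rho(z_{t+1})},
\quad x_i=\mathbf 1(\theta_i\in A_{t+1}).
\end{equation}
In particular, all entries of the posterior stay positive.

Let $P_e(\bpi)=1-\max_i\pi_i$. The search ends at
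\[
\tau_{\epsilon,\delta}=\min\{t\ge0:P_e(\bpi(t))\le\epsilon\}
\]
and reports the most likely angle, which is wrong with probability at most $\epsilon$.

\section{Analysis}

Define
\[
r_l=I(1/3;p[l]),\qquad E_h=C_1(p[S]).
\]
By \eqref{eq:mono}, $0<r_1\le\cdots\le r_S\le\log2$.

\begin{theorem}\label{thm}
For every $\delta=2^{-S}$ and every $\epsilon\in(0,1)$, the search time of \hie\ satisfies
\begin{equation}\label{eq:main}
\E[\tau_{\epsilon,\delta}]\le
\sum_{l=1}^S\frac{\log2}{r_l}+\frac{\log(1/\epsilon)}{E_h}
+\frac1{1-2p[S]} .
\end{equation}
\end{theorem}
\begin{proof}
The proof is in Appendix~\ref{app:proof}.
\end{proof}

The rate in \eqref{eq:orig} is defined in \cite{CRJ} as $R_h=I(1/3;p[l'])$, where
\begin{align*}
l'&=\Big\lfloor\frac{K_0\lceil\log\log(1/\delta)\rceil}{\log2}-1\Big\rfloor,\\
K_0&=\min\Big\{r_1,\ \tfrac23D\Big(\Bern\big(\tfrac{1+p[1]}3\big)\Big\|\Bern(p[1])\Big)\Big\}.
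\end{align*}
For the finitely many $S$ with $l'<1$ there is no level $l'$, and we read $p[l']$ as $p[1]$.

\begin{corollary}[Theorem 1 of \cite{CRJ}]\label{cor}
For every $\delta=2^{-S}$ and every $\epsilon\in(0,1)$,
\begin{equation}\label{eq:cor}
\begin{aligned}
\E[\tau_{\epsilon,\delta}]\le{}&
\frac{\log(1/\delta)}{R_h}+\frac{\log(1/\epsilon)}{E_h}\\
&+\Big\lceil\log\log\frac1\delta\Big\rceil+\frac1{1-2p[1]} .
\end{aligned}
\end{equation}
The second line is $o(\log\frac1{\delta\epsilon})$ whenever $\delta\epsilon\to0$. Hence \eqref{eq:orig} holds as $\delta\to0$, as $\epsilon\to0$, or both.
\end{corollary}
\begin{proof}
Let $m=\max\{l',1\}$ and $L=\lceil\log\log(1/\delta)\rceil$, so that $0\le L\le S$. From $K_0\le r_1\le\log2$ we get $m\le S$ and $(m-1)\log2\le r_1L$. Therefore
\[
\sum_{l=1}^S\frac{\log2}{r_l}
\le\frac{(m-1)\log2}{r_1}+\frac{S\log2}{r_m}
\le L+\frac{\log(1/\delta)}{R_h}.
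\]
Insert this and $p[S]\le p[1]$ in \eqref{eq:main}.
\end{proof}

\begin{remark}
No concentration inequality is needed because it does not matter \emph{when} wide beams are used. For $l<S$, the first $l$ bits of $\phi$ have entropy $l\log2$, and each measurement at level $l$ or coarser removes at least $r_1$ of it on average. The expected number of such measurements is thus at most $l\log2/r_1$. The weights in \eqref{eq:V} do this accounting for all levels at once.
\end{remark}

\begin{remark}
The remainder in \cite[Theorem~1]{NJW} contains the square of the largest likelihood ratio of a measurement. Here that ratio is $(1-p[S])/p[S]$, which diverges as the beams narrow. The last term of \eqref{eq:main} tends to $1$ in the same limit, so no condition on how fast $p[l]$ decays is required.
\end{remark}

\begin{remark}\label{rem:rate}
If $p[l]\to0$, then $R_h\to H_b(1/3)\approx0.918$ bit as $\delta\to0$. This is the acquisition rate that both \eqref{eq:orig} and \eqref{eq:main} guarantee. In \cite[Corollary~2]{CRJ} the limit of $R_h$ is evaluated as $1$. That evaluation plays no part in their Theorem~1, and we do not claim it.
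\end{remark}

\section{Conclusion and Future Work}

The search time bound for \hie\ follows from one drift inequality for one concave function of the posterior. The argument gives an explicit remainder, and it applies to any rule for choosing cells that satisfies \eqref{eq:balance}.

Two questions are left open here. The first is whether the rate in Remark~\ref{rem:rate} can be raised to one bit by an equally short argument, which would need more information about $\rho$ than \eqref{eq:balance}. The second is how to treat sidelobes, under which the law of a measurement depends on more than whether $\phi$ lies in the probed cell.

\appendices

\section{The 1-bit Measurement Model}\label{app:threshold}

The reduction to a binary symmetric channel belongs to the setup of \cite{CRJ}. We verify it so that nothing is imported from there.

\begin{lemma}
Under Assumption~\ref{asm}, the minimax threshold yields \eqref{eq:bsc} and \eqref{eq:mono}.
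\end{lemma}
\begin{proof}
For $a\ge0$ and $v>0$, let $F_a(v)=\mathbb P(|a+n_t|\le v)$. By circular symmetry, a level-$l$ beam has miss probability $F_a(v)$ with $a=|\alpha|\sqrt P\,G_l$, and false alarm probability $1-F_0(v)$. Both are continuous and strictly monotone in $v$, the first rising from $0$ to $1$ and the second falling from $1$ to $0$. Their maximum is therefore smallest at their unique crossing point. There the two errors are equal and positive, which gives \eqref{eq:bsc}.

Next, $F_a(v)$ is strictly decreasing in $a$. To see this, condition on $\operatorname{Im}n_t=b$ with $|b|<v$, put $s=\sqrt{v^2-b^2}$, and let $g$ be the density of $\operatorname{Re}n_t$. Then $\mathbb P(|a+\operatorname{Re}n_t|\le s)$ has derivative $g(s+a)-g(s-a)<0$ for $a>0$. Raising $a$ thus moves the crossing point to the right and strictly lowers the common error probability. At $a=0$ that probability is $1/2$, and \eqref{eq:mono} follows.
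\end{proof}

\section{Variable-length Analysis of \hie}\label{app:proof}

Let $H_j(\bpi)=-\sum_k\pi_{D_j^k}\log\pi_{D_j^k}$ be the entropy of the level-$j$ cell that contains $\phi$. Set $c_j=1/r_j-1/r_{j+1}$ for $j<S$ and $c_S=1/r_S$, so that
\begin{equation}\label{eq:weights}
c_j\ge0,\qquad\sum_{j=l}^Sc_j=\frac1{r_l}.
\end{equation}
Our potential is
\begin{equation}\label{eq:V}
V(\bpi)=\sum_{j=1}^Sc_jH_j(\bpi)+\frac{\log P_e(\bpi)}{E_h}.
\end{equation}
Lemma~\ref{lem:drift} below shows that each measurement lowers $V$ by at least one in expectation.

\subsection{Proof of Theorem \ref{thm}}

Write $\tau=\tau_{\epsilon,\delta}$. We may assume $P_e(\bpi(0))>\epsilon$, since otherwise $\tau=0$. Fix $n\ge1$. Multiply \eqref{eq:drift} by $\mathbf 1(t<\tau)$, which is a function of $z_{1:t}$, take expectations, and sum over $0\le t<n$. All variables involved take finitely many values, and the sum telescopes to
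\begin{equation}\label{eq:telescope}
\E[\tau\wedge n]\le V(\bpi(0))-\E[V(\bpi(\tau\wedge n))].
\end{equation}

At time $0$ we have $H_j=j\log2$ and $\log P_e\le0$. So, by \eqref{eq:weights},
\begin{equation}\label{eq:start}
V(\bpi(0))\le\sum_{j=1}^Sjc_j\log2=\sum_{l=1}^S\frac{\log2}{r_l}.
\end{equation}

By \eqref{eq:bayes} and \eqref{eq:mono}, one update multiplies each $\pi_i$ by at least $\lambda=p[S]/(1-p[S])$. The same is then true of $P_e(\bpi)=\min_i\sum_{k\ne i}\pi_k$. Since $P_e>\epsilon$ at time $(\tau\wedge n)-1$, we have $P_e>\lambda\epsilon$ at time $\tau\wedge n$. Entropies are nonnegative, so
\begin{equation}\label{eq:end}
-V(\bpi(\tau\wedge n))\le\frac{\log\frac1{\lambda\epsilon}}{E_h}
=\frac{\log(1/\epsilon)}{E_h}+\frac1{1-2p[S]} .
\end{equation}
Substitute \eqref{eq:start} and \eqref{eq:end} in \eqref{eq:telescope} and let $n\to\infty$. Monotone convergence gives \eqref{eq:main}.\qed

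\subsection{Technical Lemma}

\begin{lemma}\label{lem:drift}
At every step of \hie,
\begin{equation}\label{eq:drift}
V(\bpi(t))-\E[V(\bpi(t+1))\mid z_{1:t}]\ge1 .
\end{equation}
\end{lemma}
\begin{proof}
Condition on $z_{1:t}$ throughout. Write $\bpi=\bpi(t)$, $\bpi'=\bpi(t+1)$, $z=z_{t+1}$, $l=l_{t+1}$ and $p=p[l]$, and let $\rho$ be the mass of the selected cell. For a function $f$ of the posterior, put $\Delta f=f(\bpi)-\E f(\bpi')$. Since $\E\bpi'=\bpi$, Jensen's inequality gives $\Delta f\ge0$ for concave $f$. This applies to each $H_j$ and to $\log P_e(\bpi)=\min_i\log(1-\pi_i)$.

By definition, $\Delta H_j$ is the mutual information between $z$ and the level-$j$ cell containing $\phi$. For $j\ge l$, that cell determines whether $\phi\in A_{t+1}$, so $\Delta H_j=H(z)-H_b(p)=I(\rho;p)$. Dropping the terms with $j<l$ and using \eqref{eq:weights},
\begin{equation}\label{eq:split}
\Delta V\ge\frac{I(\rho;p)}{r_l}+\frac{\Delta\log P_e}{E_h}.
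\end{equation}
We now take the two cases of \eqref{eq:balance} in turn.

\emph{Case 1: $1/3\le\rho\le2/3$.} The first term of \eqref{eq:split} is at least $1$ by \eqref{eq:chord}, and the second is nonnegative.

\emph{Case 2: $\rho>2/3$ and $l=S$.} For any $q\in[0,1]$, let $X\sim\Bern(q)$, and let $Z$ have law $B^X$ given $X$. Taking expectations in
\[
\log\frac{Q_q(Z)}{B^0(Z)}+\log\frac{B^X(Z)}{Q_q(Z)}
=\log\frac{B^X(Z)}{B^0(Z)}
\]
gives the standard identity
\begin{equation}\label{eq:identity}
D(Q_q\|B^0)+I(q;p)=qD(B^1\|B^0)=qE_h .
\end{equation}
At $q=1/3$ it shows that $E_h\ge3r_S$.

The selected cell is a single angle $\theta_i$, and it is the most likely one. Thus $P_e(\bpi)=1-\pi_i$, while by \eqref{eq:bayes}
\[
P_e(\bpi')\le1-\pi_i'=(1-\pi_i)\frac{B^0(z)}{Q_\rho(z)} .
\]
Take logarithms, average over $z\sim Q_\rho$, and use \eqref{eq:identity}:
\begin{equation}\label{eq:errordrop}
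\Delta\log P_e\ge D(Q_\rho\|B^0)=\rho E_h-I(\rho;p).
\end{equation}
Hence
\begin{align*}
\Delta V&\overset{(a)}{\ge}\rho+\Big(\frac1{r_S}-\frac1{E_h}\Big)I(\rho;p)\\
&\overset{(b)}{\ge}\rho+\frac23\cdot\frac{I(\rho;p)}{r_S}
\overset{(c)}{\ge}\rho+2(1-\rho)\ge1,
\end{align*}
where (a) combines \eqref{eq:split} with \eqref{eq:errordrop}, (b) uses $E_h\ge3r_S$, and (c) is \eqref{eq:chord}.
\end{proof}

\end{document}
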